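# Generic concentration into Dirac masses in a reaction–diffusion–ODE model of early carcinogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** All nontrivial steady states of the Marciniak-Czochra–Kimmel model of early carcinogenesis are unstable, and simulations suggest that solutions instead approach sums of Dirac masses. We prove such concentration for all parameter values, including every finite diffusion coefficient, and for generic initial data in every $C^k$, $0\le k\le\infty$. The cell density tends to infinity on a compact null set $A$ and to zero almost everywhere. The free growth factor converges to the solution of a Dirichlet problem on the complement of $A$. The bound growth factor converges to a sum of Dirac masses with explicit weights. We also give open sets of data on which $A\neq\emptyset$ generically. The main step is a rigidity theorem for data whose cells survive on a set of positive measure.

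## 1. Introduction and results

On $I=[0,1]$ we consider the model of [1, 2]:
$$
\begin{aligned}
u_t&=\Big(\frac{av}{u+v}-d_c\Big)u,\\
v_t&=-bv+u^2w,\qquad b=d_b+d,\\
w_t&=Dw_{xx}-d_gw-u^2w+dv+\kappa,\qquad w_x(0,t)=w_x(1,t)=0 .
\end{aligned}\tag{1.1}
$$
Here $u$, $v$, $w$ are the densities of cells, bound growth factor and free growth factor. All parameters are positive. We assume throughout that $a>d_c$, since otherwise $u$ is decreasing in time.

### Previous results

Marciniak-Czochra, Karch and Suzuki [2] proved that the nontrivial stationary patterns of (1.1), continuous or not, are unstable. They asked what the persistent spikes seen in simulations are. Their instability theorem was extended to general reaction–diffusion–ODE systems in [5, 6].

Härting and Marciniak-Czochra [3] gave numerical evidence that solutions of a two-component reduction of (1.1) tend to sums of Dirac masses. The best rigorous result known to me concerns the shadow limit $D=\infty$ of that reduction. There, Marciniak-Czochra, Härting, Karch and Suzuki [4] proved that certain solutions are unbounded. They conjectured convergence to "unbounded patterns supported on sets of measure zero (which resemble a sum of weighted Dirac measures)". For different, unsaturated kinetics, finite-time blow-up from specially concentrated data is proved in [7].

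For (1.1) or its reduction with $D<\infty$, I know of no earlier proof that even one solution is unbounded.

### New results

Let $\mathcal X^k$, $0\le k\le\infty$, be the Baire space of strictly positive data $(u_0,v_0,w_0)\in C^k(I)^3$. The **survival set** of a solution is
$$S=\{x\in I:\ u(x,t)+v(x,t)\not\to0\text{ as }t\to\infty\}.$$
It is compact (§2). We write $|S|$ for its Lebesgue measure.

**Theorem 1 (generic concentration).**

(a) For every $0\le k\le\infty$, the data with $|S|=0$ form a dense $G_\delta$ subset of $\mathcal X^k$.

(b) Let $k<\infty$, and let $u_0\in C^k$ and $v_0,w_0\in C^{k+1}$ be positive. Let $B_k$ be $k$-fold integrated Brownian motion and let $\varepsilon\ne0$. Then almost surely the datum $(u_0e^{\varepsilon B_k},v_0,w_0)$ has $|S|=0$.

Some data must be excluded, because there are positive steady states.

Let $A\subset I$ be a compact null set. We call the components $G$ of $I\setminus A$ *gaps*. Let $W_A\in C(I)$ be the solution of
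$$DW''-d_gW+\kappa=0\ \text{ in }I\setminus A,\qquad W=0\ \text{ on }A,\qquad W'=0\ \text{ on }\{0,1\}\setminus A .$$
Put $\omega=\sqrt{d_g/D}$. Put $\ell_G=|G|$ if $G$ contains $0$ or $1$, and $\ell_G=|G|/2$ otherwise. With $\partial G$ denoting the boundary relative to $I$, define
$$\nu_A=\frac{\kappa}{\omega}\sum_G\tanh(\omega\ell_G)\sum_{x\in\partial G}\delta_x=:\sum_j m_j\delta_{x_j},\tag{1.2}$$
where the $x_j$ are distinct. This is a finite or countable sum, of total mass at most $\kappa$. It vanishes only if $A=\emptyset$, and then $W_A=\kappa/d_g$.

**Theorem 2 (convergence to Dirac masses).** Suppose a datum in $\mathcal X^0$ has $|S|=0$. Then $A=\{x:u(x,t)\to\infty\}$ is a compact subset of $S$, and the following hold as $t\to\infty$.

(a) On compact subsets of $I\setminus S$, $u$ and $v$ tend to zero exponentially. On compact subsets of $I\setminus A$, $u$ stays bounded. For every relatively open interval $J$ meeting $A$, $\int_Ju^2dx\to\infty$.

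(b) We have
$$w(\cdot,t)\to W_A\ \text{ uniformly},\qquad v(\cdot,t)\,dx\rightharpoonup\frac1{d_b}\sum_jm_j\delta_{x_j}\ \text{ weakly as measures}.$$

(c) The measures $u(\cdot,t)\,dx$ are bounded. Each of their weak limit points has the form $\sum_jM_j\delta_{x_j}$ with $0\le M_j\le am_j/(d_cd_b)$. If $x_j$ is isolated in $A$, then $M_j>0$ for some limit point.

The case $A=\emptyset$ is extinction. It cannot be excluded, since the trivial steady state is stable [2].

**Theorem 3 (spikes occur).**

(a) There is an explicit $\kappa_*$, independent of $D$, such that $A\neq\emptyset$ whenever $\kappa\ge\kappa_*$, $\max u_0\ge1$ and $|S|=0$.

(b) Let the parameters be arbitrary, let $K\subset I$ be compact and nonempty, and let $\varepsilon>0$. There is a nonempty open subset of $\mathcal X^0$ in which every datum with $|S|=0$ has $A$ nonempty and within Hausdorff distance $\varepsilon$ of $K$.

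The constant state $(\bar u_-,\bar v_-,\bar w_-)$, whose Turing instability is studied in [2], has $\bar u_-\ge(a-d_c)\kappa/(2d_cd_b)$. So for large $\kappa$ and every $D$, a generic small smooth perturbation of this state produces Dirac masses. By (b), they also form when $\kappa$ is too small for any positive constant steady state to exist.

Theorem 1 follows from a rigidity estimate.

**Theorem 4 (rigidity).** Let $0\le k<\infty$, $R>1$ and $\eta\in(0,1)$. There is a constant $C$ with the following property. Suppose
$$u_0,v_0,w_0\ge1/R,\qquad \|u_0\|_{C^k},\ \|v_0\|_{C^{k+1}},\ \|w_0\|_{C^{k+1}}\le R .$$
Then there is a compact set $E\subset S$ with $|S\setminus E|\le\eta$ on which $\partial_x^k\log u_0$ is $C$-Lipschitz.

Section 7 proves the corresponding results for the reduced model of [3]. There the survival criterion covers the main parameter set used in the simulations.

We do not prove that the number of atoms is finite. For $v$ and $w$ we obtain full convergence. For $u$ we do not prove that the weights $M_j$ are independent of the subsequence, nor that they can be positive at non-isolated atoms.

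The idea of Theorem 4 is as follows. By the mass bound, at almost every point of $S$ the cells neither die nor grow quickly. They must therefore follow a repelling trajectory of the ordinary differential equation driven by $w(x,\cdot)$. Such a trajectory depends on $x$ as regularly as $w$ does. Reading the heat equation as an equation for $w_{xx}$ then allows a bootstrap along $S$. This combines two classical devices, the Lyapunov–Perron argument and Lipschitz estimates on sublevel sets of a maximal function.

## 2. Preliminaries

Write
$$g(X)=\frac{aX}{1+X}-d_c,\qquad \mathcal L=\partial_t-D\partial_x^2+d_g+u^2 .$$
Then $u_t=g(v/u)u$ and $\mathcal Lw=dv+\kappa$. We often use
$$-d_cu\le u_t\le(a-d_c)u,\qquad u_t\le av-d_cu,\qquad v_t\ge-bv.\tag{2.1}$$
Fix $R$ with $1/R\le u_0,v_0,w_0\le R$. Unless stated otherwise, constants $c,C>0$ depend only on $R$ and the parameters. When convenient, we extend solutions, $S$ and $A$ evenly and $2$-periodically to $\mathbb R$.

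Standard semilinear theory in $C(I)^3$ [8, §§3.3–3.4], together with the pointwise bounds below, gives a unique global positive solution. It depends continuously on the data on bounded time intervals. It is a smooth function of $t>0$ with values in $C\times C\times C^2$. Moreover, $t^j\partial_t^j(u,v,w)$ is bounded on $I\times(0,t_1]$ in terms of $j,R,t_1$. To see this, rescale time in Duhamel's formula, differentiate in the scaling parameter, and apply Gronwall's lemma.

The mass and upper bounds in the next lemma, and a version of Lemma 2.2, are in [2].

**Lemma 2.1.** For all $t\geq 0$, we have $\int_I(u+v)\le C$ and $ce^{-2at}\le w\le\bar w$. The constant $\bar w$ depends on the data only through an upper bound for $v_0$ and $w_0$. For $t\ge1$,
$$\int_I(w_x^2+u^2w^2)\,dx\le C.\tag{2.2}$$

*Proof.* The identity $\frac{d}{dt}\int(v+w)=\kappa-\int(d_bv+d_gw)$ and (2.1) give the mass bound. The upper bound on $w$ follows from Duhamel's formula and the Neumann estimate
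$$\|e^{t(D\partial_x^2-d_g)}\|_{L^1\to L^\infty}\le C(1+t^{-1/2})e^{-d_gt}.\tag{2.3}$$
Since $u^2\le R^2e^{2at}$, we have $\mathcal L(ce^{-2at})\le\kappa$ for small $c$. This gives the lower bound.

Testing the $w$-equation with $w$ gives $\int_t^{t+1}\!\int(w_x^2+u^2w^2)\le C$. Set
$$\mathcal E=\int_I\Big(\tfrac D2w_x^2+\tfrac12(d_g+u^2)w^2-(dv+\kappa)w\Big)dx .$$
Then
$$\mathcal E'=-\int w_t^2+\int uu_tw^2-d\int v_tw\le a\int u^2w^2+C .$$
Hence $\mathcal E(t)\le\mathcal E(s)+C$ for $t-1<s<t$. Averaging in $s$ proves (2.2). ∎

Put $\theta=d_c/(2a)$, $\sigma=\frac12\min(d_c,b)$ and $U=\max(u,v/\theta)$.

**Lemma 2.2 (extinction).** Suppose $w(x,t)\le m$ for $t\ge t_0$ and $mU(x,t_0)\le b\theta/2$. Then $U(x,t)\le U(x,t_0)e^{-\sigma(t-t_0)}$ for $t\ge t_0$.

*Proof.* The pair $(u,v)$ is a subsolution of the cooperative system $u'=av-d_cu$, $v'=-bv+mu^2$. The pair $U(x,t_0)e^{-\sigma(t-t_0)}(1,\theta)$ is a supersolution. ∎

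With $\varepsilon_*=b\theta/(2\bar w)$, the open sets $\{U(\cdot,t)<\varepsilon_*\}$ therefore increase with $t$, and
$$S=\{x:\ U(x,t)\ge\varepsilon_*\text{ for all }t\ge0\}.\tag{2.4}$$
So $S$ is compact. On any compact $K\subset I\setminus S$ we have $U<\varepsilon_*$ at some time, with uniform exponential decay afterwards. The inequality at that time persists for nearby data. Consequently,
$$\{\text{data}:|S|<\eta\}\ \text{ is open in }\mathcal X^0\text{ for every }\eta>0.\tag{2.5}$$

Put $r=\frac23(a-d_c)$, define $X_*$ by $g(X_*)=r$, and set
$$H_0=\frac{2e^{d_c}(a+b)X_*}{1-e^{-a-b}} .$$

**Lemma 2.3 (growth).** Suppose $w(x,t)\ge m$ on $[t_0,t_1]$ and $mu(x,t_0)\ge H_0$. Then $u(x,t)\ge e^{-a}e^{r(t-t_0)}u(x,t_0)$ on $[t_0,t_1]$.

*Proof.* The ratio $X=v/u$ satisfies $X_t=uw-(b+g(X))X\ge mu-(a+b)X$. Up to time $t_0+1$ we have $u\ge h:=e^{-d_c}u(x,t_0)$. If $t_1\geq t_0+1$, this gives $X(t_0+1)\ge2X_*$. Since $mh>(a+b)X_*$, the region $\{u\ge h,\ X\ge X_*\}$ is invariant afterwards. In it, $u_t\ge ru$. Thus $u\ge he^{r(t-t_0-1)}$ on $[t_0,t_1]$, and $d_c+r<a$. ∎

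Since $2r>a-d_c$, we can fix $T>1$ so that $\lambda:=e^{-a-d_c}e^{r(T-1)}$ satisfies
$$\lambda^2\ge4e^{(a-d_c)T}.\tag{2.6}$$

**Lemma 2.4 (amplification).** For every $L>0$ there is $H$, independent of the data, with the following property. Let $J=(y,z)\subset\mathbb R$ have length at most $1$, and suppose
$$\int_J(x-y)u(x,t_0)^2dx\le L\qquad\text{or}\qquad\int_J(z-x)u(x,t_0)^2dx\le L .$$
Then $u(x,t_0+T)\ge\lambda u(x,t_0)$ at every $x\in J$ where $(x-y)(z-x)u(x,t_0)\ge H$.

*Proof.* By symmetry, consider the first case. The function $V=e^{2aT}u(\cdot,t_0)^2$ dominates $u^2$ on $[t_0,t_0+T]$. Let $D\phi''=V\phi$ with $\phi(y)=0$ and $\phi'(y)=1$. By convexity, $x-y\le\phi\le(x-y)\phi'$. Gronwall's lemma then gives $\phi'\le K:=\exp(e^{2aT}L/D)$.

The function $\psi=(z-x)\phi$ vanishes at $y$ and $z$. It satisfies $0\le\psi\le K$ and $-D\psi''+V\psi=2D\phi'\le2DK$. Choose $m$ with $mK(1+T(2D+d_g))=\kappa$. Then
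$$\mathcal L\big(m(t-t_0)\psi\big)\le\kappa\le\mathcal Lw\quad\text{on }J\times[t_0,t_0+T].$$
By comparison, $w\ge m(x-y)(z-x)$ on $J\times[t_0+1,t_0+T]$. Apply Lemma 2.3 from time $t_0+1$, with $H=e^{d_c}H_0/m$. ∎

Put $\mu=e^{-2d_cT}$.

**Lemma 2.5 (iteration).** Let $Q(t)$ be the integral of $u(\cdot,t)^2$ against a fixed nonnegative integrable weight, and let $0<\delta\le\mu L$. Suppose $Q(t_0)\ge\delta$ and, for all $t\ge t_0$,
$$Q(t)\le L\ \Longrightarrow\ Q(t+T)\ge4Q(t)-2\delta .$$
Then $\liminf_{t\to\infty} Q(t)\ge\mu^2L$.

*Proof.* By (2.1), $Q(t+s)\ge\mu Q(t)$ for $0\le s\le T$. The sequence $Q(t_0+nT)$ at least doubles while it lies in $[\delta,L]$. From above $L$ it cannot drop below $\mu L$ in one step. It is therefore eventually at least $\mu L$. ∎

## 3. Proof of Theorem 2

Assume $|S|=0$ and write $Q_J(t)=\int_Ju^2dx$.

**Step 1: a dichotomy.** *Let $J=(y,z)$ with $|J|\le1$ and $y,z\notin S$. Then $Q_J\to0$ or $Q_J\to\infty$.*

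Fix $L$ and take $H$ from Lemma 2.4. If $Q_J(t)\le L$, then $Q_J(t+T)\ge4(Q_J(t)-e(t))$, where
$$e(t)=\int_Ju^2\,\mathbf 1_{\{(x-y)(z-x)u<H\}}\,dx .$$
Near $y$ and $z$, $u\to0$ uniformly. Elsewhere the integrand is bounded and tends to zero almost everywhere. So $e(t)\to0$. If $\limsup Q_J>\delta>0$, Lemma 2.5 now gives $\liminf Q_J\ge\mu^2L$ for every $L\ge\delta/\mu$.

**Step 2: the set $A$.** Let $A'$ be the set of $x$ such that $Q_J\to\infty$ for every bounded open interval $J\ni x$. Since $S$ has empty interior, Step 1 shows that each $x\notin A'$ lies in an interval $J=(y,z)$ with $|J|\le1$ and $Q_J\to0$. Thus $A'$ is closed, and clearly $A'\subset S$. Using also the $v$-equation,
$$u^2\to0\ \text{ and }\ v\to0\quad\text{in }L^1_{\rm loc}\text{ of the complement of }A'.\tag{3.1}$$

On such an interval take $L=\sup_tQ_J$. If $(x-y)(z-x)u>H$ at some point and time, the same holds on a subinterval. Iterating Lemma 2.4 then contradicts the mass bound. So off $A'$, $u$ is locally bounded uniformly in time.

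Now let $x\in A'$. For $J\ni x$ with $|J|\le 1$, (2.2) gives
$$w(x,t)\le CQ_J(t)^{-1/2}+C|J|^{1/2}.$$
Hence $w(x,t)\to0$. Since $x\in S$, Lemma 2.2 forces $U(x,t)\to\infty$. For any $M$ and all large $t$, the inequality $u(x,t)\le M$ therefore implies $v/u\ge X_*$, and so $u_t\ge ru$. It follows that $u(x,t)\to\infty$. Thus $A'=A$, and (a) is proved.

**Step 3: convergence of $w$.** By (2.2), the functions $w(\cdot,t)$, $t\ge1$, are uniformly $\frac12$-Hölder. So pointwise convergence suffices, and on $A$ it has been proved.

Let $G$ be a gap. Obtain a compact interval $G'\subset G$ by moving each point of $\partial G$ inward by a small distance $\ell$. On $G'$, the difference $\zeta=w-W_A$ solves
$$\zeta_t=D\zeta_{xx}-d_g\zeta+f,\qquad f=dv-u^2w .$$
By (3.1), $f\to0$ in $L^1(G')$. At the moved endpoints, $\limsup|\zeta|\le C\ell^{1/2}$. At any other endpoint, $\zeta_x=0$.

By (2.3), the Neumann solution on $I$ with source $f\mathbf 1_{G'}$ and zero initial value tends to zero uniformly. Subtracting it and using the maximum principle gives $\limsup_t\sup_{G'}|\zeta|\le C\ell^{1/2}$. Let $\ell\to0$.

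**Step 4: convergence of $v$.** Let $\varphi\in C^2(I)$ with $\varphi'(0)=\varphi'(1)=0$. Then
$$\Big(\frac d{dt}+d_b\Big)\int(v+w)\varphi=\int w\big(D\varphi''+(d_b-d_g)\varphi\big)+\kappa\int\varphi .$$
The right side converges by Step 3. Therefore
$$d_b\int v\varphi\ \longrightarrow\ \int_I\big(W_A(D\varphi''-d_g\varphi)+\kappa\varphi\big)dx .$$
Since $|A|=0$, the last integral is the sum of the integrals over the gaps. Integration by parts turns the integral over $G$ into $\sum_{x\in\partial G}D|W_A'(x)|\varphi(x)$, with derivatives taken from inside $G$. Solving for $W_A$ on $G$ gives
$$D|W_A'(x)|=\frac\kappa\omega\tanh(\omega\ell_G).$$
So the limit is $\int\varphi\,d\nu_A$. Such $\varphi$ are dense in $C(I)$ and the mass is bounded, which proves (b).

The inequality $u_t\le av-d_cu$ now shows that every weak limit point of $u$ is at most $a\nu_A/(d_cd_b)$.

**Step 5: isolated spikes carry cell mass.** Let $x_j$ be isolated in $A$, and translate the extended solution so that $x_j=0$. Choose $\ell\le1/6$ with $A\cap[-3\ell,3\ell]=\{0\}$. Suppose that $M_j=0$ for every limit point. Then $M(t):=\int_{-3\ell}^{3\ell}u\,dx\to0$.

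For $0<\rho\le\ell$ put $Q_\rho=\int_\rho^{3\ell}(x-\rho)u^2dx$. By Lemma 2.4 with $L=1$,
$$Q_\rho(t)\le1\ \Longrightarrow\ Q_\rho(t+T)\ge4\Big(Q_\rho(t)-\frac H\ell M(t)-\int_{2\ell}^{3\ell}u^2dx\Big).$$
The subtracted terms tend to zero and do not depend on $\rho$. By (3.1), $Q_\rho\to0$ for each $\rho$. Lemma 2.5 with $\delta=\mu$ therefore shows that $Q_\rho(t)<1$ for all $t\ge t_0$, where $t_0$ is independent of $\rho$. Let $\rho\to0$ and argue in the same way on the left. We obtain
$$\int_{-3\ell}^{3\ell}|x|u^2dx\le2\quad\text{for large }t .$$

Now $Q=\int_{-3\ell}^{3\ell}u^2dx\to\infty$. At each large time, Lemma 2.4 applies with $L=3$ on $(-1/Q,3\ell)$ and on $(-3\ell,1/Q)$. So $u$ is amplified by $\lambda$ wherever $|x|\le2\ell$ and $u\ge HQ/\ell$. By (2.6), for large $t$,
$$Q(t+T)\ge\lambda^2\Big(Q(t)-\frac H\ell Q(t)M(t)-o(1)\Big)\ge2e^{(a-d_c)T}Q(t).$$
This contradicts $Q\le M\|u\|_\infty\le Ce^{(a-d_c)t}$. ∎

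## 4. Proof of Theorem 4

In this section, constants may also depend on $k$, $\eta$ and orders of derivatives. The letter $P$ denotes functions $C(1+t)^N$ with the same dependence. Put
$$p=\log u,\qquad q=\log v,\qquad \gamma(y)=g(e^y).$$
All derivatives of $\gamma$ are bounded, and $|(\log\gamma')'|\le1$. The ordinary differential equations become
$$p_t=\gamma(q-p),\qquad q_t=e^{2p-q}w-b.\tag{4.1}$$
Their Jacobian with respect to $(p,q)$ is
$$\mathbf B=\begin{pmatrix}-\alpha&\alpha\\2\beta&-\beta\end{pmatrix},\qquad\alpha=\frac{auv}{(u+v)^2},\qquad\beta=\frac{u^2w}{v}.\tag{4.2}$$

### 4.1. Time derivatives

Although spikes may grow exponentially, logarithmic time derivatives grow at most polynomially.

**Lemma 4.1.** For every $j\ge1$, on $I\times[1,\infty)$,
$$|\partial_t^jp|+|\partial_t^jq|+|\partial_t^j\log w|+\beta\le P(t).$$

*Proof.* Write $f\prec h$ if, for each $\tau>0$, there is $P$ with $|f|\le Ph$ on $I\times[\tau,\infty)$. The function $Z=w(2+\log(\bar w/w))$ satisfies the Neumann condition, and
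$$\mathcal LZ=\Big(1+\log\frac{\bar w}w\Big)(dv+\kappa)+(d_g+u^2)w+\frac{Dw_x^2}{w}\ \ge\ dv+u^2w.\tag{4.3}$$
By Lemma 2.1, $2w\le Z\le C(1+t)w$. Comparing $\pm\partial_t^jw$ with $P(t_1)Z$ on $[\tau,t_1]$ therefore gives
$$\mathcal L\partial_t^jw\prec v+u^2w\quad\Longrightarrow\quad\partial_t^jw\prec w.\tag{4.4}$$

Since $\mathcal Lw_t=dv_t-2uu_tw$, we get $w_t\prec w$. Hence, for $t\ge\tau$,
$$\beta_t=\beta(2p_t+w_t/w+b-\beta)\le\beta(P-\beta).$$
So $\beta\prec1$ and $q_t\prec1$. This is the case $j=1$.

Let $j\geq2$, and suppose that the time derivatives of $p,q,\log w$ of orders $1,\dots,j-1$ are $\prec1$. Differentiate (4.1) $j-1$ times, using $\beta=\exp(2p-q+\log w)\prec1$. This gives $\partial_t^jp,\partial_t^jq\prec1$. Then
$$\mathcal L\partial_t^jw=d\,\partial_t^jv-\sum_{i=1}^j\binom ji\partial_t^i(u^2)\,\partial_t^{j-i}w\prec v+u^2w .$$
By (4.4), $\partial_t^jw\prec w$, and so $\partial_t^j\log w\prec1$. ∎

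### 4.2. Expansion on most of the survival set

On $S$ we have $u\ge c$ for all times. Indeed, if $u<\min(\varepsilon_*,\theta\varepsilon_*/X_*)$, then (2.4) gives $v/u\ge X_*$, so $u_t>0$.

**Lemma 4.2.** There are $C_1,C_2$ with the following property. Let $x\in S$, $M\ge2$, $(u+v)(x,s)\le M$ and $\tau=C_1\log M$. Then
$$v(x,s+\tau)\ge M^{-C_2},\qquad\int_s^{s+\tau}\min(\alpha,\beta)(x,t)\,dt\ge M^{-C_2}.$$

*Proof.* At the point $x$, put $f=u^2w$, $F(t)=\int_s^tf$ and $y=u+(2a/b)v$. By (2.1), $y_t\le-\sigma y+(2a/b)f$. Since $y\ge c$, a sufficiently large $C_1$ forces $F(s+\tau)\ge c'>0$.

On $[s,s+\tau]$ we have $c\le u\le Me^{a\tau}$. Consequently
$$f,F\le M^C,\qquad e^{-b\tau}F\le v\le M+F .$$
This gives the bound on $v$. It also gives $\alpha\ge M^{-C}F$ and $\beta\ge M^{-C}f$, so that $\min(\alpha,\beta)\ge M^{-C'}Ff$. Finally, $\int_s^{s+\tau}Ff=\frac12F(s+\tau)^2$. ∎

Define the lower semicontinuous function
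$$\Phi(x)=\int_0^\infty\frac{(u+v)(x,t)}{(2+t)\log^2(2+t)}\,dt .$$
The mass bound gives $\int_I\Phi\le C$. By (2.1), for all $x$ and $t$,
$$(u+v)(x,t)\le C\int_t^{t+1}(u+v)(x,s)\,ds\le C(1+t)^2\Phi(x).\tag{4.5}$$

Let $\Phi^*(x)$ be the supremum of the averages of $\Phi$ over subintervals of $I$ containing $x$. By lower semicontinuity, $\Phi\le\Phi^*$ everywhere. By the Hardy–Littlewood inequality, the open set $\{\Phi^*>\Lambda\}$ has measure at most $\eta/2$ for some $\Lambda=\Lambda(R,\eta)$. Let $E$ be the perfect kernel of the compact set
$$S\cap\{\Phi^*\le\Lambda\}\cap[\eta/4,1-\eta/4].$$
Passing to the perfect kernel removes at most countably many points. So $E$ is compact, has no isolated points, and satisfies $|S\setminus E|\le\eta$. We may assume $E\neq\emptyset$.

**Lemma 4.3.** There are $C$ and $n_0$ such that, for all $x\in E$,
$$|p|+|q|\le C\log(2+t),\qquad\int_{2^n}^{2^{n+1}}\min(\alpha,\beta)\,dt\ge2^{n/2}\quad(n\ge n_0).$$

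*Proof.* By (4.5), $u+v\le M:=C(1+t)^2$ on $[0,t]$, where we take $C\geq2$. Let $\tau=C_1\log M$. If $t\ge\tau$, Lemma 4.2 with $s=t-\tau$ gives $v(x,t)\ge M^{-C_2}$. Otherwise $v(x,t)\ge e^{-b\tau}/R$. Together with $u\ge c$, this proves the first bound.

Next, $\Phi(x)\le\Lambda$ gives $\int_{2^n}^{2^{n+1}}(u+v)\,dt\le Cn^22^n$ for $n\ge1$. Now take $M=C'n^2$ with $C'$ large, and $\tau=C_1\log M$. The set of $s\in[2^n,3\cdot2^{n-1}]$ where $u+v\le M$ has measure at least $2^{n-2}$. For large $n$ we have $\tau\le2^{n-1}$. Integrating Lemma 4.2 over these $s$ yields
$$\tau\int_{2^n}^{2^{n+1}}\min(\alpha,\beta)\,dt\ge2^{n-2}M^{-C_2}.$$
This implies the second bound. ∎

### 4.3. A linear lemma

We use the maximum norm on $\mathbb R^2$.

**Lemma 4.4.** Let $\mathbf B(t)$ have the form (4.2), with any positive continuous functions $\alpha,\beta$ such that
$$K^{-1}\le\alpha,\beta\le K\ \text{ on }[0,1],\qquad\int_{2^n}^{2^{n+1}}\min(\alpha,\beta)\,dt\ge n\ \text{ for }n\ge K .$$
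Suppose $y'=\mathbf By+f$, with $|f(t)|\le h(1+t)^N$ and $|y_2(0)|\le h$. If $y$ grows at most polynomially, then
$$|y(t)|\le C(K,N)\,h\,(1+t)^{N+1}.$$

The constant does not depend on the assumed polynomial bound for $y$.

*Proof.* Let $\xi'=\mathbf B\xi$ with $\xi(s)=(1,1)$. The cone $0<\xi_1\le\xi_2\le2\xi_1$ is invariant, and both components are nondecreasing in it. With $\rho=\xi_2/\xi_1\in[1,2]$,
$$(\log\xi_1\xi_2)'=\alpha(\rho-1)+\beta\frac{2-\rho}\rho\ge\tfrac12\min(\alpha,\beta).$$
So $\Gamma(s,t):=\xi_1(t)\ge1$, and $\Gamma_n:=\Gamma(2^n,2^{n+1})\ge e^{n/4}/\sqrt2$ for $n\ge K$.

Put $m=\min(y_1,y_2)$. The system is cooperative, and $\big(m(s)-\int_s^t|f|\big)\xi(t)$ is a subsolution. Hence
$$m(t)\ge\Gamma(s,t)\Big(m(s)-\int_s^t|f|\Big)\quad\text{whenever the bracket is nonnegative}.\tag{4.6}$$

*Step 1.* Take $e_n=C2^{n(N+1)}$ with $\int_0^{2^{n+1}}|f|\le he_n$. Choose $n_1$ such that $\Gamma_n\ge2^{N+2}$ for $n\ge n_1$. If $m(2^n)>2he_n$ for some $n\ge n_1$, then (4.6) gives
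$$m(2^{n+1})\ge\tfrac12\Gamma_nm(2^n)>2he_{n+1}.$$
Iterating contradicts polynomial growth, because $\Gamma_n\to\infty$. So $m(2^n)\le2he_n$ for all $n\ge n_1$.

For arbitrary $t$, apply (4.6) between $t$ and the first $2^n\ge t$ with $n\ge n_1$. Doing the same for $-y$, we get
$$\min(y_1,y_2)\le C_3h(1+t)^{N+1},\qquad\min(-y_1,-y_2)\le C_3h(1+t)^{N+1}.\tag{4.7}$$

*Step 2.* On $[0,1]$ the propagator of $\mathbf B$ is bounded in terms of $K$. From time $0$ to time $1$ it maps $(1,0)$ to a vector with both entries at least $c(K)>0$. After changing the sign of $y$ if necessary, $m(1)\ge c|y_1(0)|-Ch$. By (4.7), $|y(0)|\le Ch$.

*Step 3.* Suppose $|y(t)|>2C_3h(1+t)^{N+1}$. Consider a component that attains the norm. By symmetry we may take it to be positive.

- If $y_1=|y|$, then $y_1'=\alpha(y_2-y_1)+f_1\le|f|$.
- If $y_2=|y|$, then (4.7) gives $2y_1\le y_2$, so $y_2'\le|f|$.

At such times the upper right derivative of $|y|$ is at most $|f|$. With Step 2, this proves the lemma. ∎

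### 4.4. The bootstrap along $E$

We first record ordinary interior regularity. On compact subsets of $(0,1)\times[0,\infty)$, the derivatives $\partial_x^i(u,v)$ for $i\le k$ and $\partial_x^iw$ for $i\le k+1$ are continuous. They are bounded in terms of $k$, $R$ and the subset.

Indeed, suppose $u,v,w$ have $i\le k$ such derivatives. Localize Duhamel's formula and use $\|\partial_xe^{tD\partial_x^2}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. This gives $w$ one more derivative on a smaller interval. If $i+1\le k$, the ordinary differential equations pass this derivative to $u$ and $v$. For $t>0$, smoothness in time and the equations then give continuity of all $\partial_t^j\partial_x^i(u,v)$ with $i\le k$, and of all $\partial_t^j\partial_x^iw$ with $i\le k+2$.

Call a function $f$ **tame** on a time interval if, for $x,y\in E$ and $t$ in that interval,
$$|f(x,t)|\le P(t),\qquad|f(x,t)-f(y,t)|\le P(t)|x-y| .$$
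Sums and products of tame functions are tame. Since $E$ has no isolated points,
$$f\text{ tame and differentiable in }x\quad\Longrightarrow\quad|f_x|\le P(t)\text{ on }E.\tag{4.8}$$
By interior regularity, $\partial_x^iw$ is tame on $[0,1]$ for $i\le k$.

Consider the following statement.

> $(\mathrm H_i)$: The functions $\partial_x^l(p,q)$ with $l<i$ are tame on $[0,\infty)$. The functions $\partial_t^j\partial_x^lw$ with $l\le i+1$ and $j\ge0$ are tame on $[1,\infty)$.

**Proof of $(\mathrm H_0)$.** Write the heat equation as
$$Dw_{xx}=w_t+(d_g+u^2)w-dv-\kappa.\tag{4.9}$$
Lemma 4.1 and (4.5) give, on all of $I\times[1,\infty)$,
$$|\partial_t^jw_{xx}|\le P(t)(1+v)\le P(t)(1+\Phi(x)).$$
Integrating from $0$ gives $|\partial_t^jw_x|\le P(t)$ on $I$, so $\partial_t^jw$ is tame. Integrating between two points of $E$ and using $\Phi^*\le\Lambda$ shows that $\partial_t^jw_x$ is tame.

**Proof that $(\mathrm H_i)$ implies $(\mathrm H_{i+1})$ for $i\le k$.** The functions $\partial_x^lw$ with $l\le i$ are tame on all of $[0,\infty)$. We first show that $\partial_x^i(p,q)$ is tame. Fix $x,y\in E$.

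*Case $i=0$.* Let $\delta=(p,q)(x,\cdot)-(p,q)(y,\cdot)$. By (4.1), $\delta'=\tilde{\mathbf B}\delta+f$. Here $\tilde{\mathbf B}$ has the form (4.2), with
$$\tilde\alpha=\int_0^1\gamma'\big(q(x)-p(x)-s(\delta_2-\delta_1)\big)ds,\qquad\tilde\beta=\beta(x)\int_0^1e^{-s(2\delta_1-\delta_2)}ds,$$
and
$$f=\big(0,\ e^{2p(y)-q(y)}(w(x)-w(y))\big).$$
Since $|(\log\gamma')'|\le1$ and $\int_0^1e^{-s\Delta}ds\ge1/(1+\Delta)$ for $\Delta\geq0$,
$$\min(\tilde\alpha,\tilde\beta)\ge\frac{\min(\alpha,\beta)(x)}{1+3|\delta|}.$$
By Lemma 4.3, $|\delta|\le C\log(2+t)$. So $\tilde\alpha,\tilde\beta$ satisfy the hypotheses of Lemma 4.4, uniformly in $x,y$. Also $|f|\le P(t)|x-y|$ and $|\delta_2(0)|\le C|x-y|$.

Lemma 4.4 shows that $p$ and $q$ are tame. By the logarithmic bound on $p$ and $q$, the functions $u$ and $v$ are tame too. So is every partial derivative of the right side of (4.1) with respect to $(p,q,w)$, evaluated on the solution.

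*Case $1\le i\le k$.* The vector $Y=\partial_x^i(p,q)$ solves $Y_t=\mathbf BY+F$. The term $F$ is a polynomial in the partial derivatives just mentioned, in $\partial_x^l(p,q)$ with $l<i$, and in $\partial_x^lw$ with $l\le i$. Thus $\mathbf B$ and $F$ are tame. By (4.8), $|Y|\le P(t)$ on $E$.

The difference $\delta=Y(x,\cdot)-Y(y,\cdot)$ therefore grows at most polynomially. It satisfies
$$\delta'=\mathbf B(x)\delta+\big[(\mathbf B(x)-\mathbf B(y))Y(y)+F(x)-F(y)\big].$$
The bracket is bounded by $P(t)|x-y|$. Moreover $|\delta_2(0)|\le C|x-y|$, because $v_0\in C^{k+1}$. By Lemmas 4.3 and 4.4, $Y$ is tame.

In both cases, differentiating (4.1) and using induction on $j$ now shows that $\partial_t^j\partial_x^l(p,q)$ is tame on $[1,\infty)$ for all $j$ and all $l\le i$. Applying $\partial_t^j\partial_x^i$ to (4.9) shows that $\partial_t^j\partial_x^{i+2}w$ is tame there. This proves $(\mathrm H_{i+1})$.

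Finally, $(\mathrm H_{k+1})$ at $t=0$ says that $\partial_x^k\log u_0$ is $C$-Lipschitz on $E$. Every constant used depends only on $k$, $R$, $\eta$ and the parameters. ∎

## 5. Proof of Theorem 1

**(a)** Fix a smooth positive datum, an integer $l\ge0$ and $\eta\in(0,1)$. Replace $u_0$ by
$$u_0^n=u_0\exp\big(n^{-l-1/2}\sin nx\big).$$
Then $u_0^n\to u_0$ in $C^l$. So Theorem 4, with $k=l$, applies with a constant independent of $n$. It gives sets $E_n$ inside the survival sets $S_n$.

At each non-isolated point of $E_n$ we have $|\partial_x^{l+1}\log u_0^n|\le C$, and hence $|\sin^{(l+1)}(nx)|\le C'n^{-1/2}$. Thus $|E_n|\to0$, and $|S_n|<2\eta$ for large $n$.

Since $l$ is arbitrary and smooth data are dense, the set $\{|S|<2\eta\}$ is dense in every $\mathcal X^k$, including $\mathcal X^\infty$. It is open by (2.5). Baire's theorem proves (a).

**(b)** The function $\psi=\partial_x^k\log(u_0e^{\varepsilon B_k})$ is a fixed continuous function plus $\varepsilon$ times Brownian motion. For an integer $K$, let $\mathcal A_h$ be the area of
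$$\{(x,y)\in I^2:\ |x-y|\le h,\ |\psi(x)-\psi(y)|\le Kh\}.$$
The second condition has probability $O(h|x-y|^{-1/2})$, so $\mathbb E\mathcal A_h=O(h^{3/2})$. By Fatou's lemma, almost surely $\liminf_nn\mathcal A_{1/n}=0$ for every $K$.

If $\psi$ is $K$-Lipschitz on a compact set $E$, continuity of translations in $L^1$ gives $\liminf_nn\mathcal A_{1/n}\ge2|E|$. So almost surely $\psi$ is not Lipschitz on any compact set of positive measure. By Theorem 4, $|S|=0$. ∎

## 6. Proof of Theorem 3

**(a)** Put
$$\kappa_*=\frac{e^{d_c}H_0(d_g+1)}{1-e^{-d_g-1}},\qquad m=\frac{\kappa(1-e^{-d_g-1})}{d_g+1}.$$
For $\kappa\ge\kappa_*$ we have $m\ge e^{d_c}H_0$.

Suppose $A=\emptyset$. By Theorem 2, $w\to\kappa/d_g>m$ uniformly. Lemma 2.3 then forces $\max u<1$ for all large $t$. Let $t_0$ be the last time at which $\max u=1$, and let the maximum be attained at $x_0$.

For $t\ge t_0$ we have $w_t\ge Dw_{xx}-(d_g+1)w+\kappa$. So $w\ge m$ for $t\ge t_0+1$. Since $u(x_0,t_0+1)\ge e^{-d_c}$, Lemma 2.3 gives $x_0\in A$, a contradiction.

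**(b)** Choose a finite set $\{y_i\}\subset(0,1)$ within Hausdorff distance $\varepsilon/2$ of $K$. Choose $\ell<\varepsilon/2$ so that the intervals $J_i=(y_i-\ell,y_i+\ell)$ are disjoint and lie in $I$. For data with $v_0,w_0<1$, the constant $\varepsilon_*$ can be fixed independently of $u_0$. Take $H$ from Lemma 2.4 with $L=1$. Choose $0<\rho<\min(\ell/2,\varepsilon_*)$ with
$$\rho^2+2\rho(2H/\ell^2)^2\le\mu/2 .$$
Consider the nonempty open set of data satisfying
$$v_0,w_0<1,\qquad U(\cdot,0)<\rho\ \text{ outside }\bigcup_i(y_i-\rho,y_i+\rho),\qquad Q_{J_i}(0)>1\ \text{ for all }i .$$

By Lemma 2.2, $S$ lies in the small intervals, and $u<\rho$ outside them for all time. If $Q_{J_i}(t)\le1$, Lemma 2.4 amplifies $u$ wherever $|x-y_i|<\rho$ and $u\ge2H/\ell^2$. The remaining points contribute at most $\mu/2$ to $Q_{J_i}(t)$. Hence $Q_{J_i}(t+T)\ge4Q_{J_i}(t)-2\mu$.

By Lemma 2.5, $Q_{J_i}\not\to0$. If $|S|=0$, then (3.1) shows that $A$ meets every $\overline{J_i}$. Since also $A\subset\bigcup J_i$, the claim follows. ∎

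## 7. The reduced model

The system simulated in [3], where $d_g=1$, is
$$u_t=g(uw)u,\qquad w_t=Dw_{xx}-d_gw-u^2w+\kappa,\qquad w_x(0,t)=w_x(1,t)=0.\tag{7.1}$$

**Theorem 5.** Theorems 1, 2, 3(b) and 4 hold for (7.1) with $v$ deleted. In Theorem 2, the convergence of $v$ is replaced by $u^2w\,dx\rightharpoonup\nu_A$, and the bound on the weights becomes $M_j\le am_j/d_c$. Moreover, put $h=\sqrt{d_c+d_g}$. If
$$\kappa>\frac{2d_ch}{a-d_c},\qquad\max u_0\ge h,\qquad|S|=0,$$
then $A\ne\emptyset$.

For the values $a=2$, $d_c=d_g=1$, $\kappa=3$ used in [3], the first condition reads $3>2\sqrt2$. The Turing-unstable state has $\bar u_-=(3+\sqrt5)/2>h$. So for every $D>0$, generic small perturbations of that state form spikes.

*Proof.* We list the changes to the preceding arguments.

*Section 2.* The maximum principle bounds $w$. Since $u_t\le au^2w-d_cu$, the integral $\int(u+aw)$ is bounded. Integrating the $w$-equation gives $\int_t^{t+1}\!\int u^2w\le C$. The rest of Lemma 2.1 is unchanged, with the $v$-terms deleted. Lemma 2.2 holds with $U=u$ under the condition $mu(x,t_0)\le d_c/(2a)$. Lemma 2.3 is immediate, since $uw\ge X_*$ implies $u_t\ge ru$.

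Lemmas 2.4 and 2.5, Steps 1–3 and 5 of §3, and the proof of Theorem 3(b) then apply. In Step 2, $U\to\infty$ already means $u\to\infty$.

*Convergence of $u^2w$.* Here $|\mathcal Lw_t|\le Cu^2w$ and $\mathcal LZ\ge u^2w$. So $|w_t|\le CZ$ for $t\ge1$. In particular, $w_t$ is bounded, and it is small near $A$ for large $t$. In the gaps it solves a damped heat equation whose source is bounded by $Cu^2$, which tends to zero in $L^1_{\rm loc}$. The argument of Step 3 gives $w_t\to0$ there. For $\varphi$ as in Step 4, it follows that
$$\int u^2w\varphi=\int\big(w(D\varphi''-d_g\varphi)+\kappa\varphi-w_t\varphi\big)\ \longrightarrow\ \int\varphi\,d\nu_A .$$
The bound on $M_j$ follows from $u_t\le au^2w-d_cu$.

*Section 4.* Now $p_t=g(e^pw)=\gamma(p+\log w)$, and $\mathbf B$ is the positive scalar $\alpha=auw/(1+uw)^2$. Lemma 4.1 holds for $p$ and $\log w$, by the same barrier.

Define $\Phi$ with $u+u^2w$ in place of $u+v$. It is integrable, and (4.5) holds for $u$. Since $|\partial_t\log(u^2w)|\le P(t)$, we also have $u^2w\le P(t)\Phi$ for $t\ge1$. This is what the proof of $(\mathrm H_0)$ needs.

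In Lemma 4.2 take $y=u$, which is bounded below on $S$. Then $\int_s^{s+\tau}u^2w\ge c$, and $\alpha\ge M^{-C}u^2w$ on this time interval. So Lemma 4.3 holds for $p$ and $\alpha$. The scalar version of Lemma 4.4 is just Step 1 of its proof, with $\Gamma(s,t)=\exp\int_s^t\alpha$.

In the case $i=0$ of the bootstrap, $\delta=p(x)-p(y)$ solves $\delta'=\tilde\alpha\delta+f$, where
$$\tilde\alpha\ge\frac{\alpha(x)}{1+|\delta|},\qquad|f|\le a\,u(y)\,|w(x)-w(y)| .$$
The rest of §4.4 and all of §5 are unchanged.

*Survival.* Suppose $A=\emptyset$. Then $w\to\kappa/d_g$ uniformly, and $g(h\kappa/d_g)>0$. So $\max u<h$ for large $t$. Shift time so that $t=0$ is the last time with $\max u=h$, attained at $x_0$. Then $w\ge\xi$, where
$$\xi'=\kappa-(d_g+h^2)\xi,\qquad\xi(0)=0 .$$
By comparison, $1/u(x_0,t)\le y(t)$, where $y>0$ solves
$$y'=\frac y{y+\xi}\big(d_cy-(a-d_c)\xi\big),\qquad y(0)=1/h .$$
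If the bracket were always nonnegative, we would have $y'\le d_cy-(a-d_c)\xi$. This would make $y$ negative, because
$$(a-d_c)\int_0^\infty e^{-d_ct}\xi\,dt=\frac{(a-d_c)\kappa}{2d_ch^2}>\frac1h .$$
So the bracket becomes negative. Since $\xi$ is increasing, $y$ then decreases exponentially to zero. Hence $x_0\in A$, a contradiction. ∎

## References

1. A. Marciniak-Czochra, M. Kimmel, *Dynamics of growth and signaling along linear and surface structures in very early tumors*, Comput. Math. Methods Med. 7 (2006), 189–213.
2. A. Marciniak-Czochra, G. Karch, K. Suzuki, *Unstable patterns in reaction–diffusion model of early carcinogenesis*, J. Math. Pures Appl. 99 (2013); arXiv:1104.3592.
3. S. Härting, A. Marciniak-Czochra, *Spike patterns in a reaction–diffusion–ODE model with Turing instability*, Math. Methods Appl. Sci. 37 (2014); arXiv:1303.5362.
4. A. Marciniak-Czochra, S. Härting, G. Karch, K. Suzuki, *Dynamical spike solutions in a nonlocal model of pattern formation*, Nonlinearity 31 (2018); arXiv:1307.6236.
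5. A. Marciniak-Czochra, G. Karch, K. Suzuki, *Instability of Turing patterns in reaction–diffusion–ODE systems*, J. Math. Biol. 74 (2017); arXiv:1301.2002.
6. S. Cygan, A. Marciniak-Czochra, G. Karch, K. Suzuki, *Instability of all regular stationary solutions to reaction–diffusion–ODE systems*, arXiv:2105.05023.
7. A. Marciniak-Czochra, G. Karch, K. Suzuki, J. Zienkiewicz, *Diffusion-driven blowup of nonnegative solutions to reaction–diffusion–ODE systems*, arXiv:1511.02510.
8. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
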